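\documentclass[a4paper,twocolumn,10pt]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnu}{\,d\nu}

\begin{document}

\title{The Capacity of Random Access with\\ Ternary Feedback Is at Most 0.54}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no random access protocol achieves a throughput above $0.54$ on the slotted collision channel with ternary feedback and Poisson arrivals. Tree splitting achieves $0.4877$, and the best previous upper bound that we know of is the value $0.568$ obtained by Tsybakov and Likhanov in 1987. Our bound places no restriction on the sets of users that a protocol enables, and it holds even if every delivered packet discloses its arrival time and its private randomness. The proof is based on three elements: a potential that depends on the hidden multiplicities of past collisions, a symmetry between two packets that lie in the same collisions of multiplicity two, and a charging rule for the damage that larger collisions do to this symmetry. These reduce the optimization over all protocols to an inequality in one real variable, which is verified by hand. The result removes about a third of the gap between the known bounds. The exact capacity remains open.
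\end{abstract}

\section{Introduction} \label{sec:intro}

A random access protocol has to discover which users hold packets by means of the same slots that it needs for delivering them. In the standard model of this problem, packets arrive at distinct users according to a Poisson process, and a slot delivers a packet if exactly one user transmits. After each slot, all users learn whether it was idle, a success or a collision. The largest arrival rate that any protocol can sustain is the \emph{capacity} $C$ of this channel.

Tree splitting is the best known method for this model. For that reason Goseling, Stefanovi\'c and Popovski~\cite{GSP} use it as the framework of their sign-compute-resolve scheme, in which physical-layer network coding and signatures raise the throughput towards one. How much could be gained by a better protocol alone is, however, not known. Since 1987 the state of this question has been $0.4877\le C\le 0.568$, see~\cite{MH,TL}.

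Our approach is motivated by a classical observation. Suppose that a set of users is known to contain exactly two packets and that nothing distinguishes them. If a fraction $q$ of the set is enabled, then
\begin{equation} \label{eq:example}
\PP(\text{success}) = 2q(1-q) \le \tfrac12 .
\end{equation}
Two packets that have been located together are therefore worth much less than two packets that have been located separately. It is difficult to use~\eqref{eq:example} in a converse, because a general protocol may enable overlapping pieces of many earlier collisions. The conditional law of the backlog then has no product structure, and no set need be known to contain exactly two packets.

We deal with this by defining pairs in terms of the true configuration of packets, which the protocol does not see. A collision is \emph{tight} if exactly two packets took part in it. Two packets form a \emph{pair} if they lie in at least one tight collision and in the same ones. Given all other packets, the members of a pair are independent and identically distributed, whatever the protocol has done. Different pairs can still interfere with each other. We show that the interference that matters is caused by collisions of multiplicity three or four, and that it can be paid for when these collisions occur.

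The outcome is Theorem~\ref{th:main}: every protocol delivers, in expectation, at most $0.54\,n$ packets in $n$ slots. In particular,
\begin{equation}
C \le 0.54 .
\end{equation}

Section~\ref{sec:related} reviews earlier bounds and Section~\ref{sec:model} defines the model. Section~\ref{sec:prelim} describes the conditional law of the backlog. The potential is constructed in Section~\ref{sec:potential} and its drift is bounded in Section~\ref{sec:analysis}. Section~\ref{sec:discussion} comments on what remains open.

\section{Related Work} \label{sec:related}

Tree splitting is due to Capetanakis~\cite{Cap} and to Tsybakov and Mikhailov~\cite{TM}; see also~\cite{Massey}. The first-come first-served algorithm reaches $0.4871$, see~\cite{Gallager}, and its optimized version reaches $0.4877$~\cite{MH}.

Pippenger~\cite{Pip} proved the upper bound $0.744$ by an entropy argument. Molle~\cite{Molle} obtained $0.673$ with a genie that discloses two packets of each collision. Further improvements were $0.613$ by Cruz and Hajek~\cite{CH}, $0.587$ by Mikhailov and Tsybakov~\cite{MT}, and $0.568$ by Tsybakov and Likhanov~\cite{TL}. We take from this line of work the plan of bounding the one-slot drift of an objective function that rewards both deliveries and the resolved measure of the arrival axis. One term of our potential is equivalent to that objective. The terms that account for pairs and for their interference are, as far as we know, new. Our use of local consistency relations is similar in spirit to the occupancy method of~\cite{DJPR}.

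Smaller bounds are known for restricted protocols. Panwar, Towsley and Wolf~\cite{PTW} obtained $0.5$ for degenerate intersection algorithms, which limit the way in which enabled sets may overlap earlier collisions. Acknowledgment-based protocols are treated in~\cite{GJKP}, and Goldberg and Lapinskas~\cite{GL} recently proved that all backoff protocols are unstable. If the feedback discloses the multiplicity of each collision, the capacity is one~\cite{Pip,RV}. In the present paper the multiplicities enter the analysis, but they are not given to the protocol.

\section{Model and Problem Statement} \label{sec:model}

Each packet belongs to a separate user and has a \emph{label} that encodes all private information of that user. The labels form a Poisson process of unit intensity on $\Omega=[0,\lambda]$, and we identify packets with their labels. We write $|\cdot|$ for the Lebesgue measure of a region and for the cardinality of a set of packets.

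Before each slot, a protocol selects a measurable \emph{enabled set} $A\subseteq\Omega$, which depends measurably on the feedback so far and on common randomness. All undelivered packets in $A$ are transmitted. The feedback is \emph{idle} if there are none and \emph{collision} if there are at least two. If there is exactly one, it is delivered and leaves the system, and the feedback is \emph{success} together with its label. Disclosing the label can only enlarge the class of protocols. We denote by $W_n$ the number of packets that are delivered in the first $n$ slots.

This model covers two settings. In the first, packets arrive at rate $a$ per slot. Over $n$ slots, the pairs (arrival time, private random seed) form a Poisson process with a non-atomic intensity of total mass $\lambda=an$, which can be mapped to $\Omega$. The rate $a$ is \emph{sustainable} if some protocol keeps the expected backlog after $n$ slots at $o(n)$. This holds, in particular, if the backlog is bounded in probability. The capacity $C$ is the supremum of the sustainable rates.

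The second setting is a single batch of $L$ users with independent uniform labels, where $L$ is unknown to the protocol. The end of the contention period must be determined by the feedback, and all packets must be delivered by then. As in~\cite{GSP}, $S(L)$ is the expected length of this period and $R_{\mathrm{res}}^*=\inf_{L\ge1}L/S(L)$ is the worst-case throughput. We assume that $S(0)<\infty$.

Our goal is to bound $C$ and $R_{\mathrm{res}}^*$ over all protocols. By conditioning, we may regard the common randomness as fixed.

\section{Preliminaries} \label{sec:prelim}

\subsection{Poisson configurations}

A \emph{configuration} in a region $R$ is a finite subset of $R$. We write $\omega+s$ and $\omega-s$ for the insertion and removal of a packet. Define a measure $\nu$ on configurations by
\begin{equation}
\int f\dnu=\sum_{k\ge0}\frac1{k!}\int_{R^k}f(\{s_1,\dots,s_k\})\,ds_1\cdots ds_k .
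\end{equation}
The Poisson law is $e^{-|R|}\nu$. If $R$ is split into two regions, then $\nu$ is the product of the corresponding measures. We also have Mecke's formula~\cite[Ch.~4]{LP},
\begin{equation} \label{eq:mecke}
\int\sum_{s\in\omega}f(s,\omega-s)\dnu(\omega)=\int\!\!\int_R f(s,\eta)\,ds\dnu(\eta),
\end{equation}
for non-negative or integrable $f$.

\subsection{The conditional law of the backlog}

Fix a slot and the feedback that precedes it. Let $R$ be $\Omega$ minus the sets that were enabled in earlier idle and success slots. All undelivered packets lie in $R$, so we may assume that the protocol always selects $A\subseteq R$.

We identify each earlier collision slot with the part $B$ of its enabled set that lies in $R$. Different slots count as different collisions, even if their sets agree. Let $c_B$ be the number of packets that took part in $B$ and have since been delivered. It is determined by the feedback. The \emph{multiplicity} of $B$ in a configuration $\omega\subset R$ is
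\begin{equation}
m_B(\omega)=c_B+|\omega\cap B| .
\end{equation}
For the true backlog, $m_B$ is the number of users that transmitted in that slot, and so it does not change over time. We call $B$ \emph{deficient} in $\omega$ if $m_B(\omega)\le1$. A configuration is \emph{valid} if no collision is deficient in it, and $U$ denotes the set of valid configurations. Inserting packets preserves validity.

\begin{lemma} \label{lem:posterior}
Given the feedback, the law of the backlog is the normalized restriction of $\nu$ to $U$.
\end{lemma}
\begin{IEEEproof}
This holds before the first slot, and we use induction. A collision in $A$ adds the condition $|\omega\cap A|\ge2$. By the product property, after an idle slot the law is proportional to $\nu$ on $\{\eta\subset R\setminus A:\eta\in U\}$. After a success with label $y$, it is proportional to $\nu$ on $\{\eta\subset R\setminus A:\eta+y\in U\}$. The last condition is validity after $c_B$ has been raised by one for every $B\ni y$.
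\end{IEEEproof}

\section{The Proposed Potential} \label{sec:potential}

We assign to the backlog a value that stands for the work already invested in it. The value is a function of the feedback and of the true configuration.

\subsection{Types of packets}

Let $\omega$ be valid. A collision is \emph{tight} if its multiplicity is two. A packet $s\in\omega$ is \emph{pivotal} if it lies in a tight collision, and \emph{free} otherwise. Thus $s$ is free if and only if $\omega-s$ is valid.

Two pivotal packets are \emph{partners}, and form a \emph{pair}, if they lie in exactly the same tight collisions. A packet has at most one partner. A pivotal packet is \emph{paired} if it has a partner and \emph{single} otherwise.

A collision has \emph{weight} $2$ if its multiplicity is three, weight $1$ if its multiplicity is four, and weight $0$ otherwise. The \emph{load} $\ell(s)$ of a free packet is the total weight of the collisions that contain it. The load of a paired packet is the total weight of the collisions that contain it but not its partner. If $s$ has partner $t$, we write $\ell^+(s)=\ell(s)+\ell(t)$.

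\subsection{The potential}

We fix the constants
\begin{equation} \label{eq:constants}
\theta=0.54,\quad v=0.472,\quad w=0.73,\quad \eps=0.02,
\end{equation}
and $d=2v-w=0.214$. The potential is
\begin{equation} \label{eq:potential}
\Psi=v\,\#\{\text{singles}\}+w\,\#\{\text{pairs}\}+\eps\sum_s\ell(s),
\end{equation}
where the sum is over the free and the paired packets. It is non-negative, and it is zero before the first slot.

The first two terms equal $v$ times the number of pivotal packets, less a discount $d$ for every pair. By~\eqref{eq:mecke} and Lemma~\ref{lem:posterior}, the conditional mean number of pivotal packets is the conditional mean backlog minus $|R|$. This is the link with the earlier objective functions. The discount reflects~\eqref{eq:example}, and the loads will pay for interference between pairs.

\subsection{The gain in one slot}

Let $N=|\omega\cap A|$. The \emph{gain} of the slot is
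\begin{equation}
G=\mathbf 1\{N=1\}+\Psi_{\mathrm{after}}-\Psi_{\mathrm{before}} .
\end{equation}
In the next lemma, types and loads are those before the slot.

\begin{lemma} \label{lem:gain}
If $N=0$ or $N\ge5$, then $G=0$. If $N=3$, then $G\le6\eps$, and if $N=4$, then $G\le4\eps$. If $\omega\cap A=\{y\}$, then
\begin{equation} \label{eq:gainone}
G=\begin{cases}
1-\eps\ell(y), & y\text{ free},\\
1-v, & y\text{ single},\\
1-v+d-\eps\ell^+(y), & y\text{ paired}.
\end{cases}
\end{equation}
If $\omega\cap A=\{y,z\}$, there are three cases.
\begin{enumerate}
\item If both are free, then $G\le w$. If, in addition, a collision of multiplicity three contains both, then $G\le w-4\eps$.
\item If they are partners, then $G=0$.
\item Otherwise $G=g(y)+g(z)$, where $g(s)$ equals $v-\eps\ell(s)$ for a free packet, $d-\eps\ell^+(s)$ for a paired packet, and $0$ for a single packet.
\end{enumerate}
\end{lemma}
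\begin{IEEEproof}
The multiplicities of earlier collisions do not change. If $N\ge3$, no type changes, and the loads of at most $N$ packets grow by the weight of the new collision. A success removes $y$ and makes its partner, if there is one, single. This gives~\eqref{eq:gainone}.

If $N=2$, the new collision is tight. Two free packets become partners, and the collisions that contain both of them no longer count in their loads. Two partners remain partners. In all other cases $y$, $z$ and their former partners are single after the slot.
\end{IEEEproof}

\section{Analysis} \label{sec:analysis}

Fix the feedback and the enabled set $A$, and let $x=|A|$. We will show that
\begin{equation} \label{eq:goal}
\int_U(G-\theta)\dnu\le0 .
\end{equation}
Let $U_k$ be the set of valid configurations with $N=k$. We first integrate over the packets inside $A$. The only positive term that remains comes from the successes of paired packets. We charge it to the configurations in $U_0$, together with the negative terms that offset it.

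\subsection{The symmetry of a pair}

For a configuration $\zeta$, let $K_\zeta$ be the intersection of the collisions that are deficient in $\zeta$.

\begin{lemma} \label{lem:cell}
The configuration $\zeta+s+t$ is valid and has $\{s,t\}$ as a pair if and only if some collision has multiplicity zero in $\zeta$ and $s,t\in K_\zeta$.
\end{lemma}
\begin{IEEEproof}
Let $\{s,t\}$ be a pair. Its tight collisions have multiplicity zero in $\zeta$. By validity, every collision of multiplicity zero in $\zeta$ contains both $s$ and $t$, and every collision of multiplicity one contains at least one of them. If the latter contained only one, it would be a tight collision that separates the partners. Hence $s,t\in K_\zeta$.

Conversely, if $s,t\in K_\zeta$, then $\zeta+s+t$ is valid. A tight collision that contains $s$ or $t$ is deficient in $\zeta$, and so it contains both. A collision of multiplicity zero in $\zeta$ is such a tight collision.
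\end{IEEEproof}

We call $K_\zeta$ the \emph{cell} of the pair. For any configuration $\eta$, let
\begin{align*}
V(\eta)&=\{y:\ \eta+y\text{ is valid}\},\\
K(\eta)&=\{y\in V(\eta):\ y\text{ is paired in }\eta+y\}.
\end{align*}
Suppose that $y\in K(\eta)$ has partner $t$. Every collision that is deficient in $\eta$ contains $y$ and is tight in $\eta+y$. Therefore,
\begin{equation} \label{eq:anchor}
\text{all collisions that are deficient in $\eta$ contain $t$.}
\end{equation}
It follows that $t$ is the partner of every point of $K(\eta)$, and that $K(\eta)=K_{\eta-t}$.

A pair in a valid configuration $\omega$ is \emph{outer} if both of its packets lie outside $A$ and its cell meets $A$ in positive measure. We index the outer pairs by $j$ and $k$. Let $K_j$ be the cell of pair $j$ and let $V_j\supseteq K_j$ be the intersection of its tight collisions. Then $V_j=V(\omega-s)$ for either packet $s$ of the pair. Put
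\begin{equation}
\rho_j=\frac{2|K_j\cap A|}{|K_j\setminus A|},\qquad \alpha_j=|V_j\cap A| .
\end{equation}
The denominator is positive for almost every $\omega$, since there are finitely many possible cells and $K_j\setminus A$ contains a packet.

The \emph{move} of pair $j$ replaces one of its two packets, chosen uniformly, by an independent uniform point $Y_j$ of $K_j\cap A$. We denote the result by $\omega^j$. By Lemma~\ref{lem:cell} it is valid, and $Y_j$ is paired in it. Until Section~\ref{ssec:upper}, $\EE$ and $\PP$ refer to these moves.

\begin{lemma} \label{lem:move}
Let $\sum'$ range over the packets $y\in\omega\cap A$ that have a partner outside $A$. For non-negative or bounded $f$,
\begin{equation} \label{eq:move}
\int_U{\sum_y}' f(y,\omega)\dnu=\int_U\sum_j\rho_j\,\EE f(Y_j,\omega^j)\dnu .
\end{equation}
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:mecke}, the left side equals
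\begin{equation} \label{eq:moveproof}
\int\!\!\int_{K(\eta)\cap A}f(y,\eta+y)\,dy\dnu(\eta),
\end{equation}
where $\eta$ ranges over the configurations for which $K(\eta)\neq\emptyset$ and the packet $t$ in~\eqref{eq:anchor} is outside $A$. The integrand on the right side of~\eqref{eq:move} is the sum, over the packets $s$ of the outer pairs, of
\begin{equation*}
\frac{1}{|K(\omega-s)\setminus A|}\int_{K(\omega-s)\cap A}f(y,\omega-s+y)\,dy .
\end{equation*}
Apply~\eqref{eq:mecke} with $\eta=\omega-s$. The integral over $s\in K(\eta)\setminus A$ cancels the denominator and leaves~\eqref{eq:moveproof}.
\end{IEEEproof}

\subsection{Interference between pairs}

Let $\omega\in U_0$. The move of pair $j$ \emph{disturbs} a pair $k\ne j$ unless the packets of $k$ form a pair in $\omega^j$ with the same cell $K_k$. Define
\begin{equation}
\beta_{jk}=\PP(j\text{ disturbs }k)+\PP(Y_j\in V_k),
\end{equation}
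and let $\bar\ell_j$ be the expectation of $\ell^+(Y_j)$ in $\omega^j$. The next lemma is the reason for the definition of the loads.

\begin{lemma} \label{lem:disturb}
For every $j$ we have $\sum_{k\ne j}\beta_{jk}\le\bar\ell_j$.
\end{lemma}
\begin{IEEEproof}
Let pair $j$ be $\{s,t\}$, put $\zeta=\omega-s-t$, and fix $Y_j=y$. The two possible results of the move are $\omega_s=\zeta+s+y$ and $\omega_t=\zeta+t+y$. Define the \emph{demand} as the number of pairs that are disturbed in $\omega_s$, plus the number that are disturbed in $\omega_t$, plus twice the number of $k\ne j$ with $y\in V_k$. Define the \emph{supply} as the sum of the values of $\ell^+(y)$ in $\omega_s$ and in $\omega_t$. It suffices to show that the demand is at most the supply.

A pair $k$ with $y\in V_k$ contributes at most $4$ to the demand. Choose one of its tight collisions. It contains $y$ but neither $s$ nor $t$, and it has multiplicity three in both $\omega_s$ and $\omega_t$. It therefore supplies $4$. Different pairs use different collisions.

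Now let $y\notin V_k$. If the packets of $k$ are removed from $\omega_s$ or $\omega_t$, some collision still has multiplicity zero. By Lemma~\ref{lem:cell}, pair $k$ can then be disturbed only if, with its packets removed, the move changes whether some collision $B$ is deficient. We charge the disturbance to such a $B$. Let $\mu=m_B(\zeta)$, and let $r$ be the number of packets of $k$ in $B$. We have three facts.
\begin{itemize}
\item[(i)] $r\in\{1,2\}$, since $\omega$, $\omega_s$ and $\omega_t$ are valid.
\item[(ii)] If $B$ is deficient in $\omega$ with pair $k$ removed, then $r=2$, by Lemma~\ref{lem:cell}.
\item[(iii)] If $y\notin B$, then $\mu\ge2$, since $y\in K_\zeta$.
\end{itemize}
If $B$ contains all or none of $s,t,y$, its multiplicity does not change. Up to exchanging $s$ and $t$, four cases remain for $B\cap\{s,t,y\}$.

\emph{Case $\{s\}$.} A change can occur only in $\omega_t$, and it requires $\mu-r=1$. If $(\mu,r)=(2,1)$, at most two pairs are charged to $B$, and $B$ supplies $2$ in $\omega_s$. If $(\mu,r)=(3,2)$, at most one pair is charged, and $B$ supplies $1$ in $\omega_s$.

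\emph{Case $\{y\}$.} A change requires $\mu-r=1$, so $(\mu,r)=(3,2)$ by~(ii). One pair is charged at most twice, and $B$ supplies $1+1$.

\emph{Case $\{s,t\}$.} A change requires $\mu=r$, so $\mu=r=2$ by~(iii). One pair is charged at most twice, and $B$ supplies $2+2$.

\emph{Case $\{s,y\}$.} A change can occur only in $\omega_s$, and it requires $\mu=r$, so $\mu=r=2$ by~(ii). One pair is charged at most once, and $B$ supplies $2$ in $\omega_t$.

The collisions that were used for the pairs with $y\in V_k$ have $B\cap\{s,t,y\}=\{y\}$ and $\mu=2$. They receive no further charge, so no supply is used twice.
\end{IEEEproof}

We can now bound the measure of two kinds of unproductive collisions from below. Let $\cP\subseteq U_2$ be the event that the two packets in $A$ are partners. Let $\cQ\subseteq U_2$ be the event that both are pivotal and at least one of them has a partner outside $A$. These events are disjoint. We write $a_+=\max\{a,0\}$.

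\begin{lemma} \label{lem:PQ}
We have
\begin{align}
\nu(\cP)&\ge\int_{U_0}\sum_j\frac{\rho_j^2}{4}\dnu, \label{eq:P}\\
2\nu(\cQ)&\ge\int_{U_0}\sum_{j<k}\rho_j\rho_k(2-\beta_{jk}-\beta_{kj})_+\dnu. \label{eq:Q}
\end{align}
\end{lemma}
\begin{IEEEproof}
Consider $\zeta\subset R\setminus A$ in which some collision has multiplicity zero, and put $a=|K_\zeta\cap A|$ and $b=|K_\zeta\setminus A|$. By Lemma~\ref{lem:cell}, it contributes $a^2/2$ to $\nu(\cP)$. By two applications of~\eqref{eq:mecke}, it contributes $(b^2/2)(a/b)^2$ to the right side of~\eqref{eq:P} if $b>0$, and nothing otherwise. This proves~\eqref{eq:P}.

Next, apply Lemma~\ref{lem:move} to the indicator that $N=2$ and that the other packet in $A$ is pivotal. This gives $2\nu(\cQ)\ge\int_{U_1}\chi\dnu$, where, for $\omega\cap A=\{y\}$,
\begin{equation*}
\chi(\omega)=\sum_k\rho_k\,\PP(y\text{ is pivotal in }\omega^k).
\end{equation*}
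Keep only the configurations in which $y$ is paired, and apply Lemma~\ref{lem:move} again. We obtain
\begin{equation*}
2\nu(\cQ)\ge\int_{U_0}\sum_j\rho_j\,\EE\chi(\omega^j)\dnu .
\end{equation*}
Let $\omega\in U_0$. If $j$ does not disturb $k$, then $k$ is an outer pair of $\omega^j$, with the same $\rho_k$ and the same law of $Y_k$. If also $Y_k\notin V_j$, then some tight collision of pair $j$ is still tight after both moves, so $Y_j$ is pivotal. Hence
\begin{equation*}
\EE\chi(\omega^j)\ge\sum_{k\ne j}\rho_k\big(1-\PP(j\text{ disturbs }k)-\PP(Y_k\in V_j)\big)_+ .
\end{equation*}
Adding the terms for $(j,k)$ and $(k,j)$ gives~\eqref{eq:Q}.
\end{IEEEproof}

\subsection{Integration over the enabled set}

We define
\begin{align}
\sigma&=0.54+0.14x+0.038x^2+0.009x^3+0.0015x^4, \label{eq:sigma}\\
\gamma&=(\sigma-2d)/2>0,\\
D&=\theta-(1-\theta)x+(\sigma-w)x^2/2. \label{eq:D}
\end{align}
For $0\le\alpha\le x$ and $u=x-\alpha$, let
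\begin{multline} \label{eq:e}
e(\alpha)=0.202+\alpha(0.65-\sigma)/2\\
+u(0.686-\sigma)-0.07u^2 .
\end{multline}

\begin{lemma} \label{lem:inside}
Let $U_1^{\mathrm p}$ be the part of $U_1$ on which the packet $y\in A$ is paired, and on it put $\alpha=|V(\omega-y)\cap A|$. Then
\begin{multline} \label{eq:inside}
\int_U(G-\theta)\dnu\le-\int_{U_0}\Big(D+2\eps\sum_j\alpha_j\Big)d\nu\\
+\int_{U_1^{\mathrm p}}\big(e(\alpha)-\eps\ell^+(y)\big)d\nu-\sigma\nu(\cP)-2\gamma\nu(\cQ).
\end{multline}
\end{lemma}
\begin{IEEEproof}
Fix $\eta=\omega\setminus A$. Let $F(\eta)$ be the integral of $G-\theta$ over the configurations in $A$ whose union with $\eta$ is valid. Write $V=V(\eta)$, $K=K(\eta)$, $\alpha=|V\cap A|$ and $u=x-\alpha$.

Call a set $\{y,z\}\subset A$ \emph{counted} if it meets $V$ or if $\eta+y+z\in\cP\cup\cQ$. These alternatives exclude each other, since $y\in V$ makes $z$ free. The counted sets have measure
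\begin{equation*}
M=\alpha^2/2+\alpha u+P(\eta)+Q(\eta),
\end{equation*}
where $P(\eta)$ and $Q(\eta)$ are the contributions of $\cP$ and $\cQ$. If $\eta+y+z$ is valid and $\{y,z\}$ does not meet $V$, then both packets are pivotal and $G\le2d<\theta$. We may therefore discard the two-point sets that are not counted.

Every superset of a counted set gives a valid configuration. A set of $k$ points has $\binom k2$ subsets of size two. Hence the $k$-point sets that contain a counted set have measure at least
\begin{equation} \label{eq:tail}
\frac{Mx^{k-2}}{(k-2)!\binom k2}=\frac{2Mx^{k-2}}{k!}.
\end{equation}
By Lemma~\ref{lem:gain}, $\theta-G$ is at least $0.42$ for $k=3$, at least $0.46$ for $k=4$, and equal to $0.54$ for $k\ge5$. Using~\eqref{eq:tail} for $3\le k\le6$, the sets with $k\ge3$ contribute at most $-(\sigma-\theta)M$. We account for them by assigning the value $G-\sigma$, instead of $G-\theta$, to each counted set.

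\emph{Valid $\eta$.} All packets in $A$ are free, and $P(\eta)=Q(\eta)=0$. If $y\in V_j$, then a tight collision of pair $j$ has multiplicity three in $\eta+y$. Thus $\ell(y)\ge2\,\#\{j:y\in V_j\}$, and
\begin{align*}
F(\eta)&\le-\theta+\int_A\big(1-\theta-\eps\ell(y)\big)dy+(w-\sigma)\frac{x^2}2\\
&\le-D-2\eps\sum_j\alpha_j .
\end{align*}

\emph{Invalid $\eta$.} A success requires $y\in V$. This packet is paired if $y\in K$ and single otherwise.

If $y,z\in V\cap A$, then both are free in $\eta+y+z$. A collision that is deficient in $\eta$ contains both and now has multiplicity three. So $G\le w-4\eps$.

If $y\in V\cap A$ and $z\in A\setminus V$, then $z$ is free and $y$ is pivotal, so $G\le v+d$. We claim that $G\le v+d-4\eps$ if $y\notin K$. This is clear if $y$ is single in $\eta+y+z$, because $d\ge4\eps$. Suppose that it has a partner $t$ there. In $\eta+y$, the packets $y$ and $t$ share a tight collision but are not partners. Some tight collision of $\eta+y$ therefore contains exactly one of them. It is not tight in $\eta+y+z$, so it contains $z$ and has multiplicity three. It adds $2$ to both $\ell(z)$ and $\ell^+(y)$, which proves the claim.

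Finally, $G=0$ on $\cP$ and $G\le2d$ on $\cQ$. Collecting terms,
\begin{multline} \label{eq:Finvalid}
F(\eta)\le\alpha\,e_0+\int_{K\cap A}\big(d+4\eps u-\eps\ell^+(y)\big)dy\\
-\sigma P(\eta)-2\gamma Q(\eta),
\end{multline}
where $\ell^+(y)$ is evaluated in $\eta+y$ and
\begin{align*}
e_0&=1-v-\theta+\frac\alpha2(w-4\eps-\sigma)+u(v+d-4\eps-\sigma)\\
&=-0.012+\alpha(0.65-\sigma)/2+u(0.606-\sigma).
\end{align*}
This is affine in $\alpha$, and $\sigma\ge0.54+0.14x$. Since $x(0.11-0.14x)/2<0.011$ and $x(0.066-0.14x)<0.008$ for all $x$, we have $e_0<0$. We may therefore replace $\alpha e_0$ by $|K\cap A|\,e_0$.

If $K\ne\emptyset$, the bound~\eqref{eq:tail} can be sharpened. By~\eqref{eq:anchor}, every tight collision of $\eta+y+z$ that contains $y$ or $z$ also contains one fixed packet $t\in\eta$. If $y$ and $z$ are both pivotal, then $t$ shares a tight collision with each of them, so neither is paired. Hence $P(\eta)=Q(\eta)=0$ and $M=(x^2-u^2)/2$. The three-point sets that meet $V$ have measure
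\begin{equation*}
\frac{x^3-u^3}{6}=\frac{Mx}{3}+\frac{\alpha u^2}{6}.
\end{equation*}
We may thus subtract $0.42\,\alpha u^2/6\ge0.07u^2|K\cap A|$ from the right side of~\eqref{eq:Finvalid}. As $e_0+d+4\eps u-0.07u^2=e(\alpha)$, every invalid $\eta$ satisfies
\begin{equation*}
F(\eta)\le\int_{K\cap A}\!\big(e(\alpha)-\eps\ell^+(y)\big)dy-\sigma P(\eta)-2\gamma Q(\eta).
\end{equation*}
Integration over $\eta$ gives~\eqref{eq:inside}.
\end{IEEEproof}

\subsection{Reduction to one variable}

Let
\begin{equation} \label{eq:ebar}
\bar e=0.202+\frac{x(0.57-\sigma)}2+\frac{(0.802-\sigma)_+^2}{1.12}.
\end{equation}
Let $\varphi(a)=1$ for $a\le2\eps$ and $\varphi(a)=a^2/(4\eps(a-\eps))$ for $a\ge2\eps$. This function is non-decreasing. Put
\begin{equation} \label{eq:H}
h=\max\Big\{\frac1{4\gamma},\frac{\varphi(\bar e)}{\sigma}\Big\},\qquad H=h\,\bar e_+^{\,2}.
\end{equation}
Like $D$, the quantity $H$ depends on $x$ only.

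\begin{lemma} \label{lem:reduce}
We have $\int_U(G-\theta)\dnu\le(H-D)\,\nu(U_0)$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:move}, the integral over $U_1^{\mathrm p}$ in~\eqref{eq:inside} equals the integral of $\sum_j\rho_j(e(\alpha_j)-\eps\bar\ell_j)$ over $U_0$. We insert Lemmas~\ref{lem:disturb} and~\ref{lem:PQ}, and find that $\int_U(G-\theta)\dnu\le\int_{U_0}(T-D)\dnu$, where
\begin{equation*}
T=\sum_k\Big(\rho_ke(\alpha_k)-2\eps\alpha_k-\frac{\sigma\rho_k^2}4\Big)-\sum_{j<k}I_{jk}
\end{equation*}
and
\begin{equation*}
I_{jk}=\eps(\rho_j\beta_{jk}+\rho_k\beta_{kj})+\gamma\rho_j\rho_k(2-\beta_{jk}-\beta_{kj})_+ .
\end{equation*}
It remains to show that $T\le H$. Order the pairs such that $\rho_1\ge\rho_2\ge\cdots$. For $j<k$ and $\beta=\beta_{jk}+\beta_{kj}$,
\begin{equation*}
I_{jk}\ge\rho_k\big(\eps\beta+\gamma\rho_j(2-\beta)_+\big)\ge\rho_k\,\delta(\rho_j),
\end{equation*}
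where $\delta(\rho)=2\min\{\eps,\gamma\rho\}$. In words, two pairs either collide with each other or use up load. Hence
\begin{equation} \label{eq:T}
T\le\sum_k\Big[\rho_k\Big(e(\alpha_k)-\sum_{j<k}\delta(\rho_j)\Big)-2\eps\alpha_k-\frac{\sigma\rho_k^2}4\Big].
\end{equation}

From~\eqref{eq:e} we have $e(\alpha)<0.202+0.039<\sigma/2$, because $x(0.11-0.14x)/2$ and $x(0.146-0.14x)$ are both below $0.039$. The right side of~\eqref{eq:T} is therefore decreasing in each $\rho_k$ on $[1,\infty)$. In bounding it we may assume that all $\rho_k\le1$, and then $2\eps\alpha_k\ge2\eps\alpha_k\rho_k$. Moreover,
\begin{multline*}
e(\alpha)-2\eps\alpha=0.202+x(0.57-\sigma)/2\\
+u(0.802-\sigma)/2-0.07u^2\le\bar e,
\end{multline*}
by maximizing over $u\ge0$. With $a_k=\bar e-\sum_{j<k}\delta(\rho_j)$ we obtain $T\le\sum_k(\rho_ka_k-\sigma\rho_k^2/4)$.

We claim that for all $\rho\ge0$ and $a\le\bar e$,
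\begin{equation} \label{eq:step}
\rho a-\frac{\sigma\rho^2}4\le h\,a_+^2-h\,\big(a-\delta(\rho)\big)_+^2 .
\end{equation}
The left side is at most $a_+^2/\sigma$, and $h\ge1/\sigma$. This proves~\eqref{eq:step} for $a\le\delta=\delta(\rho)$. Suppose that $\delta<\bar e$. On $[\delta,\bar e]$ the right side equals $h\delta(2a-\delta)$. Both sides are affine in $a$ there, and the inequality holds at $a=\delta$. If $\delta=2\gamma\rho$, the right side has slope $4\gamma h\rho\ge\rho$, which suffices. If $\delta=2\eps$, the inequality also holds at $a=\bar e$, since $4\eps h(\bar e-\eps)\ge\bar e^2/\sigma$. This proves the claim.

Since $a_{k+1}=a_k-\delta(\rho_k)$, the bounds~\eqref{eq:step} telescope, and $T\le h\,\bar e_+^{\,2}=H$.
\end{IEEEproof}

\subsection{Evaluation}

\begin{table}
\centering
\caption{Verification of Lemma~\ref{lem:numeric}. The entries for $\sigma$ and $D$ are lower bounds; those for $\bar e$ and $H$ are upper bounds.}
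\label{table:values}
\begin{tabular}{ccccc}
$x$ & $\sigma(x)$ & $\bar e(x)$ & $H(x)$ & $D(x+0.1)$\\
\hline
0.0 & 0.5400 & 0.2633 & 0.458 & 0.493\\
0.1 & 0.5543 & 0.2576 & 0.418 & 0.444\\
0.2 & 0.5695 & 0.2503 & 0.375 & 0.395\\
0.3 & 0.5856 & 0.2415 & 0.328 & 0.345\\
0.4 & 0.6026 & 0.2310 & 0.280 & 0.296\\
0.5 & 0.6207 & 0.2187 & 0.232 & 0.247\\
0.6 & 0.6398 & 0.2046 & 0.186 & 0.200\\
0.7 & 0.6600 & 0.1885 & 0.142 & 0.156\\
0.8 & 0.6815 & 0.1704 & 0.103 & 0.115\\
0.9 & 0.7043 & 0.1501 & 0.070 & 0.079\\
1.0 & 0.7285 & 0.1276 & 0.043 & 0.048\\
1.1 & 0.7541 & 0.1028 & 0.0224 & 0.0249\\
1.2 & 0.7813 & 0.0756 & 0.0095 & 0.0098\\
1.3 & 0.8102 & 0.0459 & 0.0028 & 0.0047
\end{tabular}
\end{table}

\begin{lemma} \label{lem:numeric}
For all $x\ge0$ we have $H(x)\le D(x)$.
\end{lemma}
\begin{IEEEproof}
Since $\sigma\ge0.54$ and $\sigma'\ge0.14$, differentiation of~\eqref{eq:ebar} gives
\begin{equation*}
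\bar e\,'\le\frac{0.57-\sigma}2-\frac{0.802-\sigma}4=\frac{0.338-\sigma}4<0 .
\end{equation*}
As $\sigma$ and $\gamma$ are increasing, $H$ is non-increasing. Next,
\begin{multline*}
D'(x)=-0.46-0.19x+0.21x^2+0.076x^3\\
+0.0225x^4+0.0045x^5 .
\end{multline*}
This function is convex for $x\ge0$, and it is negative at $0$ and at $1.3$. So $D$ decreases on $[0,1.3]$. On this interval it suffices to check that $H(x)\le D(x+0.1)$ for $x=0,0.1,\dots,1.2$, which is done in Table~\ref{table:values}.

For $x\ge1.3$ the function $D$ is convex, with $D(1.4)>0.0047$ and $0<D'(1.4)<0.005$. Its tangent at $1.4$ gives $D(x)>0.0042$, whereas $H(x)\le H(1.3)\le0.0028$.
\end{IEEEproof}

\subsection{Upper bound} \label{ssec:upper}

The preceding lemmas combine into our main result.

\begin{theorem} \label{th:main}
For every $\lambda$, every protocol and every stopping time $\tau$ of the feedback,
\begin{equation} \label{eq:main}
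\EE[W_\tau]\le0.54\,\EE[\tau].
\end{equation}
In particular, at arrival rate $a$ the expected backlog after $n$ slots is at least $(a-0.54)n$, and
\begin{equation}
C\le0.54 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Lemmas~\ref{lem:reduce} and~\ref{lem:numeric} give~\eqref{eq:goal}. By Lemma~\ref{lem:posterior}, the gain $G_i$ of slot $i$ then has conditional mean at most $\theta$, given the earlier feedback. The event $\{\tau\ge i\}$ is determined by that feedback. The potential $\Psi_n$ after $n$ slots is integrable, because each load is at most $2n$, and $\Psi_0=0$. Hence
\begin{align*}
\EE[W_{\tau\wedge n}+\Psi_{\tau\wedge n}]&=\sum_{i=1}^n\EE\big[G_i\mathbf 1\{\tau\ge i\}\big]\\
&\le\theta\,\EE[\tau\wedge n].
\end{align*}
Since $\Psi\ge0$, monotone convergence gives~\eqref{eq:main}. The other statements follow with $\tau=n$ and $\lambda=an$.
\end{IEEEproof}

\begin{corollary} \label{cor:batch}
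Every protocol for a batch of unknown size satisfies, for all $\lambda>0$,
\begin{equation} \label{eq:batch}
\sum_{L\ge0}e^{-\lambda}\frac{\lambda^L}{L!}S(L)\ge\frac{\lambda}{0.54}.
\end{equation}
Consequently, $R_{\mathrm{res}}^*\le0.54$.
\end{corollary}
\begin{IEEEproof}
Scale the labels to $[0,\lambda]$, let $L$ be Poisson with mean $\lambda$, and let $\tau$ be the end of the contention period. Then~\eqref{eq:main} is~\eqref{eq:batch}. If $R_{\mathrm{res}}^*>0$, the left side of~\eqref{eq:batch} is at most $e^{-\lambda}S(0)+\lambda/R_{\mathrm{res}}^*$. Divide by $\lambda$ and let $\lambda\to\infty$.
\end{IEEEproof}

\section{Discussion} \label{sec:discussion}

Together with~\cite{MH}, Theorem~\ref{th:main} gives
\begin{equation*}
0.4877\le C\le0.54 .
\end{equation*}
Tree splitting thus attains more than $90\%$ of the throughput of any protocol on this channel. Larger gains, such as those in~\cite{GSP}, require a receiver that extracts more from a collision than the fact that it occurred. The theorem also applies to weaker forms of feedback, including binary feedback and acknowledgments, since these are functions of the feedback in Section~\ref{sec:model}.

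We have not determined $C$, and we have not settled whether $C\le1/2$. The constants in~\eqref{eq:constants} were chosen such that Lemma~\ref{lem:numeric} can be checked by hand, and we do not claim that they are optimal.

Two features of the proof suggest where a further improvement might be found. First, the potential gives the same value to all single packets, although a packet that is confined only to a large region is harder to deliver than one that is confined to a small region. Second, Lemma~\ref{lem:PQ} moves at most two pairs into the enabled set. A version for three or more pairs would remove the requirement $2d<\theta$, which limits the discount. It would need a counterpart of Lemma~\ref{lem:disturb} for several simultaneous moves.

Finally, it would be of interest to treat a receiver that resolves up to a given number of simultaneous packets. Tight collisions and partners have natural analogues in that setting, with pairs replaced by larger exchangeable groups.

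\end{document}
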